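\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{A simple construction of an oscillating wandering Short $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arosio, Boc Thaler and Peters proved that an oscillating wandering Fatou
component of a transcendental H\'enon map can be a Short $\C^2$. We give a
simpler proof, which works for every non-zero Jacobian of modulus less than
one. It needs neither a saddle point nor a model domain. The component
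accumulates on an escaping orbit, and its complex structure is read off from
an inequality that reproduces itself at each oscillation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Short $\C^2$} is an increasing union of biholomorphic images of the
ball which has identically vanishing Kobayashi metric, but carries a
non-constant bounded plurisubharmonic function. The last property
distinguishes it from $\C^2$. Such domains were discovered by Forn{\ae}ss
\cite{F} among the basins of sequences of automorphisms. We are concerned with
their appearance in the dynamics of a single \emph{transcendental H\'enon map}
\begin{equation}\label{henon}
F(z,w)=(f(z)+aw,\,az),
\end{equation}
where $a\neq0$ and $f$ is a transcendental entire function.

As in \cite{ABFP}, the Fatou set of $F$ consists of the points near which the
iterates form a normal family of maps into $\PP^2$. One of its components is
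\emph{wandering} if its forward images are pairwise disjoint. It is
\emph{oscillating} if, in addition, its orbits are bounded along one sequence
of times and tend to infinity along another.

Wandering domains of automorphisms of $\C^2$ go back to Forn{\ae}ss and Sibony
\cite{FS}. For transcendental H\'enon maps, Arosio, Benini, Forn{\ae}ss and
Peters \cite{ABFP} found an oscillating one biholomorphic to $\C^2$, and
Arosio, Boc Thaler and Peters \cite{ABP} found one that is a Short $\C^2$. We
give a new proof of the latter theorem, in the following form.

\begin{theorem}\label{thm:main}
For every $a\in\C$ with $0<|a|<1$ there is a transcendental H\'enon map
\eqref{henon} with an oscillating wandering Fatou component that is a Short
$\C^2$.
\end{theorem}

\begin{remark}
The map of \cite{ABP} has $a=\frac12$. The proof given there also identifies
the component with one of the particular domains of Forn{\ae}ss, which ours
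does not. The restriction $|a|<1$ is necessary: a small ball in an oscillating
wandering component has infinitely many disjoint images in a bounded set, so
$F$ must decrease volume.
\end{remark}

In \cite{ABP} the orbit is brought back to a saddle point by means of the
Lambda Lemma, and each oscillation is made to approximate a map from a sequence
of Forn{\ae}ss. For this the passage near the saddle has to be undone, which is
achieved by factoring inverse iterates into H\'enon maps. A perturbation lemma
for non-autonomous basins then transfers the properties of the model to the
wandering domain. Boc Thaler \cite{BT1} later replaced the factorization by
Anders\'en--Lempert theory, at the price of leaving the class of H\'enon maps,
and kept the other ingredients.

Two observations allow us to dispense with all of these steps. First, no model
is needed. It is enough that a fixed ball $E$ stays much closer to a reference
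orbit than a fixed point $q$ of the component does, in the sense that at each
return
\[
\text{distance of $E$}\ <\ (\text{distance of $q$})^2 .
\]
Raising the distances to a high power makes this inequality so strong that it
survives any distortion fixed in advance. Hence the passage through the region
where $f$ is already determined does not have to be undone. Second, no saddle
is needed. We construct at the same time an auxiliary orbit escaping in both
time directions, and a small perturbation of it provides each new passage.

The inductive use of Runge's theorem follows \cite{ABFP}, and in one variable
goes back to Eremenko and Lyubich \cite{EL}. Following a long linear
contraction by a high power is an idea of \cite{ABP}, modelled on \cite{F}. To
show that a union of balls fills the Fatou component we use the
plurisubharmonic method of \cite{ABFP,ABP}, in a form close to that of
\cite[Section~3]{BT1}. Here the same plurisubharmonic function also shows that
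the component is Short. Comparisons of contraction rates on a logarithmic scale
are used in the opposite direction in \cite{BT2}, to show that certain basins
are not Short.

\section{Preparatory results}

We write $D(c,r)$ for open discs in $\C$ and $\B(x,r)$ for open Euclidean balls
in $\C^2$. Fix $a$ with $0<|a|<1$, and let
\[
\pi(z,w):=z,\qquad \tau(z,w):=(aw,az).
\]
For any entire $f$, the map $F$ in \eqref{henon} is an automorphism of $\C^2$.
Its orbits have the form $(\zeta_j,a\zeta_{j-1})_{j\in\mathbb Z}$, where
\begin{equation}\label{rec}
\zeta_{j+1}=f(\zeta_j)+a^2\zeta_{j-1}.
\end{equation}

Apart from basic function theory, we use two classical facts. The first is
Runge's theorem: a function holomorphic near a finite union of pairwise
disjoint closed discs is a uniform limit of polynomials on that union. The
second is \cite[Proposition~2.9.17]{K}: if plurisubharmonic functions $\psi_k$
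on a domain are locally uniformly bounded from above, then the upper
semicontinuous regularization $(\limsup\psi_k)^*$ is plurisubharmonic (or
identically $-\infty$).

\begin{lemma}\label{lem:short}
Let $(\phi_k)_{k\geq0}$ be automorphisms of $\C^2$ that tend to $0$ locally
uniformly on a domain $M\subset\C^2$. Let $0<\beta_k\leq\frac12$, and assume
that the sets $\Omega_k:=\{\|\phi_k\|<\beta_k\}$ lie in $M$. Suppose that there
are a closed ball $E\subset\Omega_0$ and a point $q\in\Omega_0$ such that for
all $k\geq1$,
\begin{equation}\label{hyp}
\|\phi_k\|<\beta_k^{k+1}\ \text{ on }\Omega_{k-1},
\qquad
\max_E\|\phi_k\|<\|\phi_k(q)\|^2 .
\end{equation}
Then $M=\bigcup_k\Omega_k$, and $M$ is a Short $\C^2$.
\end{lemma}

\begin{proof}
By \eqref{hyp} the sets $\Omega_k$ increase, and
$0<\|\phi_k(q)\|<\beta_k^{k+1}<1$ for $k\geq 1$. The plurisubharmonic functions
\[
\psi_k:=\frac{\log\|\phi_k\|}{\bigl|\log\|\phi_k(q)\|\bigr|}
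\]
are eventually negative on each compact subset of $M$. Thus
$\psi:=(\limsup\psi_k)^*$ is plurisubharmonic and non-positive on $M$. We have
$\psi(q)\geq-1$, while $\psi\leq-2$ in the interior of $E$ by \eqref{hyp}.
Hence $e^\psi$ is a non-constant bounded plurisubharmonic function on $M$.

By the maximum principle $\psi<0$ on $M$. Given $x\in M$, there is therefore an
$\eta>0$ such that $\psi_k(x)<-\eta$ for all large $k$. For large $k$ we get
\[
\|\phi_k(x)\|<\|\phi_k(q)\|^{\eta}<\beta_k^{(k+1)\eta}<\beta_k,
\]
that is, $x\in\Omega_k$. So $M=\bigcup_k\Omega_k$.

Finally, $\Phi_k:=\phi_k/\beta_k$ maps $\Omega_k$ biholomorphically onto the
unit ball $\B$, and $\|\Phi_k\|<2^{-k}$ on $\Omega_{k-1}$. Thus $\Phi_k$ and
$d\Phi_k$ tend to $0$ locally uniformly on $M$. For $x\in M$, $v\in\C^2$ and
large $k$, the Kobayashi metric satisfies
\[
\kappa_M(x;v)\leq\kappa_{\Omega_k}(x;v)
=\kappa_{\B}\bigl(\Phi_k(x);d_x\Phi_k(v)\bigr)\longrightarrow0 .\qedhere
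\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We fix three points and a ball:
\[
P:=(3,0),\qquad Y:=(5,7a),\qquad q:=P+(\tfrac13,0),\qquad
E:=\overline{\B}(P,\tfrac1{20}).
\]
The point $P$ will lie in the wandering domain, and $Y$ on the auxiliary orbit.
Given $f$, and hence $F$, we write
\[
P_n:=F^n(P),\quad z_n:=\pi(P_n),\quad y_j:=\pi(F^j(Y)),\quad
\rho_n(x):=\|F^n(x)-P_n\| .
\]
The construction is summarized in the next proposition, which is proved in
Section~\ref{sec:induction}.

\begin{proposition}\label{prop:main}
There are an entire function $f$, integers $0=n_0<n_1<\cdots$, radii
$R_k\nearrow\infty$, and radii $0<\beta_k\leq\beta_0=\frac12$ with the
following properties for every $k\geq0$, where $N_k:=n_k+k$ and
$B_k:=\B(P_{n_k},\beta_k)$.
\begin{enumerate}
\item[(a)] The points $z_n$ for $0\leq n<N_k$, and $y_j$ for $-k\leq j<k$, lie
in $D(0,R_k-1)$.
\item[(b)] The three points $z_{N_k}$, $y_k$, $y_{-k-1}$ have modulus greater
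than $(R_k+1)^{k+1}$, and mutual distances greater than $1$.
\item[(c)] $F^{n-n_i}(\overline B_i)\subset\B(P_n,1)$ for $0\leq i\leq k$ and
$n_i\leq n\leq N_k$.
\item[(d)] If $k\geq1$, then $\|P_{n_k}-Y\|<\frac1k$ and
$F^{n_k-n_{k-1}}(\overline B_{k-1})\subset\B(P_{n_k},\beta_k^{k+1})$.
\item[(e)] $2\max_E\rho_n<\rho_n(q)^2$ for $n=n_k$ and for $n=N_k$.
\end{enumerate}
\end{proposition}

Note that $E$ and $q$ are contained in $B_0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be given by Proposition~\ref{prop:main}. For $k\geq1$, conditions (a),
(b) and \eqref{rec} give $|y_{k-1}|<R_k$ and
\[
|f(y_{k-1})|=|y_k-a^2y_{k-2}|>(R_k+1)^{k+1}-R_k>R_k^{k+1}.
\]
Hence $f$ is transcendental.

By (d) the domains $\Omega_k:=F^{-n_k}(B_k)$ increase, and by (c) we have
$\rho_n<1$ on $\Omega_k$ for all $n\geq n_k$. It follows that the iterates are
normal on $\Omega_k$. Indeed, every sequence of times has a subsequence along
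which $P_n$ converges in $\PP^2$. If the limit lies in $\C^2$, then Montel's
theorem applies, and otherwise $F^n$ converges uniformly on $\Omega_k$ to the
same point at infinity. So all the $\Omega_k$ lie in one Fatou component $\FF$.

By (d) we have $F^{n_k}\to Y$ on $\Omega_0$. By normality and the identity
principle,
\begin{equation}\label{limit}
F^{n_k}\to Y\quad\text{locally uniformly on }\FF .
\end{equation}
In view of \eqref{limit}, (d) and (e), Lemma~\ref{lem:short} applies to
$M=\FF$ and $\phi_k=F^{n_k}-P_{n_k}$. Thus $\FF=\bigcup_k\Omega_k$, and $\FF$
is a Short $\C^2$.

By \eqref{limit}, $F^{n_k}\to F^j(Y)$ on $F^j(\FF)$. The points $F^j(Y)$ are
pairwise distinct, because $|y_k|\to\infty$ by (b). Hence the sets $F^j(\FF)$
are pairwise disjoint, and $\FF$ is wandering. Its orbits are bounded along
$(n_k)$ by \eqref{limit}, and tend to infinity along $(N_k)$ by (b) and (c). So
$\FF$ is oscillating.
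\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:induction}

Let us call $f$ \emph{$k$-admissible}, for given $n_i,\beta_i,R_i$ with
$i\leq k$, if (a)--(e) hold for the indices $0,\dots,k$. These conditions are
strict inequalities on finite pieces of orbits of compact sets, and the balls
$B_i$ move continuously with $f$. Moreover, by (a), (c) and \eqref{rec}, they
involve only values of $f$ in $D(0,R_k)$. Therefore $k$-admissibility persists
under perturbations of $f$ that are small on $\overline D(0,R_k)$.

\begin{lemma}\label{lem:step}
Let $f$ be a $k$-admissible entire function. Then there are $n_{k+1}>N_k$,
$0<\beta_{k+1}\leq\frac12$ and $R_{k+1}>R_k+1$ for which $f$ is a uniform limit
on $\overline D(0,R_k)$ of $(k+1)$-admissible polynomials.
\end{lemma}

\begin{proof}
We construct a $(k+1)$-admissible function $h$ on a union of disjoint discs,
and then apply Runge's theorem.

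\medskip\noindent\emph{Step 1: the passage.}
For a point $X\in\C^2$ write $x_j:=\pi(F^j(X))$. Each $x_j$ is a non-constant
holomorphic function of $X$. By (a) and (b) we can thus choose
$X\in\B(Y,\frac1{k+1})$ close to $Y$, and then $r>0$, such that
$x_j\in D(0,R_k)$ for $-k\leq j<k$ and the six discs
\begin{equation}\label{discs}
\begin{gathered}
\overline D(0,R_k),\qquad \overline D(z_{N_k},1),\\
\overline D(x_{-k-1},r),\qquad \overline D(x_k,r),\qquad
\overline D(y_{-k-1},r),\qquad \overline D(y_k,r)
\end{gathered}
\end{equation}
are pairwise disjoint. Put $Q:=F^{-k}(X)=(x_{-k},ax_{-k-1})$, and consider the
automorphisms
\[
G_j:=F^j\quad(0\leq j\leq2k),\qquad G_{2k+1}:=\tau\circ F^{2k}.
\]
Choose $L\geq1$ and a small open ball $U$ centered at $Q$ such that
\begin{equation}\label{passage}
\pi(F^j(U))\subset D(0,R_k)\quad(0\leq j<2k),\qquad
\pi(F^{2k}(U))\subset D(x_k,r),
\end{equation}
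and such that for all $x\in U$ and $0\leq j\leq2k+1$,
\begin{equation}\label{lip}
L^{-1}\|x-Q\|\leq\|G_j(x)-G_j(Q)\|\leq L\|x-Q\|<1 .
\end{equation}
Fix $0<\beta_{k+1}\leq\frac12$ with
$\overline\B(X,\beta_{k+1})\subset F^k(U)$.

\medskip\noindent\emph{Step 2: the power and the length of the detour.}
Let $W:=F^k(\overline B_k)-P_{N_k}$. By (d), the set $P_{N_k}+W$ contains
$F^{N_k-n_i}(\overline B_i)$ for all $i\leq k$, and in particular it contains
$F^{N_k}(E)$ and $F^{N_k}(q)$. Put
\[
\theta:=\max_{\xi\in W}\|\xi\|,\qquad \mu:=\max_E\rho_{N_k},\qquad
v:=F^{N_k}(q)-P_{N_k}.
\]
Let $\ell$ be one of the two coordinate functions on $\C^2$, chosen so that
$\lambda:=|\ell(v)|\geq\|v\|/\sqrt2$. By (c) and (e),
\[
0<\mu<\lambda^2<\lambda\leq\theta<1 .
\]
Hence we can fix an integer $d\geq1$ so large that $\mu^d<r$,
$\overline\B(Q,2\theta^d)\subset U$, and
\begin{equation}\label{d}
2L\theta^d<\beta_{k+1}^{k+2},\qquad 4L^3\mu^d<(\lambda^d-\mu^d)^2 .
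\end{equation}
Then fix $m\geq1$ with $|a|^m<\mu^d$. Since $\tau$ is $a$ times the exchange of
the coordinates, we can choose the parity of $m$ so that
$\pi\circ\tau^m=a^m\ell$.

\medskip\noindent\emph{Step 3: the detour.}
Put $c_0:=z_{N_k}$ and $c_m:=x_{-k-1}$. Choose $c_1,\dots,c_{m-1}$ so that the
discs $\overline D(c_j,1)$, $0<j<m$, are disjoint from each other and from the
discs \eqref{discs}. Let $K$ be the union of all these $m+5$ discs, and choose
$R_{k+1}>R_k+1$ with $K\subset D(0,R_{k+1}-1)$. Set
\[
T_0:=P_{N_k},\qquad T_j:=(c_j,ac_{j-1})\quad(1\leq j\leq m),\qquad T_{m+1}:=Q .
\]
For $0\leq j\leq m$ we have $T_{j+1}=\tau(T_j)+(b_j,0)$ for some $b_j\in\C$.
Define
\[
h(z):=\begin{cases}
f(z)&\text{near }\overline D(0,R_k),\\
b_j&\text{near }\overline D(c_j,1),\quad 0\leq j<m,\\
b_m+\bigl((z-c_m)/a^m\bigr)^d&\text{near }\overline D(c_m,r),\\
A_1,\ A_2,\ A_3&\text{near }\overline D(x_k,r),\ \overline D(y_k,r),\
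\overline D(y_{-k-1},r)\text{ respectively},
\end{cases}
\]
where the constants $A_i$ will be chosen below, and let
$H(z,w):=(h(z)+aw,az)$.

Let $\xi\in W$. Since $\|\xi\|<1$ and $|a|^m<r$, we have
\begin{equation}\label{detour}
\begin{aligned}
H^j(T_0+\xi)&=T_j+\tau^j(\xi)\qquad(0\leq j\leq m),\\
H^{m+1}(T_0+\xi)&=Q+\Delta(\xi),\qquad
\Delta(\xi):=(\ell(\xi)^d,0)+\tau^{m+1}(\xi).
\end{aligned}
\end{equation}
Here $\Delta(0)=0$, and $\|\tau^{m+1}(\xi)\|<\mu^d$ gives
\begin{equation}\label{delta}
\|\Delta(\xi)\|\leq2\theta^d,\qquad
\|\Delta(\xi)\|\leq2\mu^d\ \text{ if }\|\xi\|\leq\mu,\qquad
\|\Delta(v)\|\geq\lambda^d-\mu^d .
\end{equation}
In particular $Q+\Delta(W)\subset U$. On $U$ we have, by \eqref{passage},
\[
H^j=G_j\quad(0\leq j\leq2k),\qquad H^{2k+1}=G_{2k+1}+(A_1,0),
\]
so \eqref{lip} holds with $H^j$ in place of $G_j$, whatever the value of $A_1$.
We set
\[
n_{k+1}:=(N_k+m+1)+k,\qquad\text{so that}\qquad N_{k+1}=(N_k+m+1)+(2k+1).
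\]

\medskip\noindent\emph{Step 4: verification.}
From now on $P_n$, $z_n$, $y_j$, $\rho_n$ and $B_i$ refer to $h$. As $h=f$ on
$\overline D(0,R_k)$, nothing that occurs in the conditions for the indices
$0,\dots,k$ has changed. We check the conditions for the index $k+1$.

(a) All the points in question lie in $K\subset D(0,R_{k+1}-1)$.

(b) By \eqref{rec},
\[
z_{N_{k+1}}=A_1+a^2x_{k-1},\qquad y_{k+1}=A_2+a^2y_{k-1},\qquad
y_{-k-2}=(y_{-k}-A_3)/a^2 .
\]
These points can be placed at will by the choice of $A_1,A_2,A_3$, and we place
them so that (b) holds.

(c) For $i\leq k$ this follows from the hypothesis up to time $N_k$, from
\eqref{detour} up to time $N_k+m$, and from \eqref{lip} afterwards. Since
$P_{n_{k+1}}=H^k(Q)=X$, we have $\overline B_{k+1}\subset H^k(U)$, so
\eqref{lip} also covers $i=k+1$.

(d) We have $\|X-Y\|<\frac1{k+1}$. By \eqref{lip}, \eqref{delta} and \eqref{d},
every point of $H^{n_{k+1}-n_k}(\overline B_k)=H^k(Q+\Delta(W))$ is within
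distance $2L\theta^d<\beta_{k+1}^{k+2}$ of $X$.

(e) For $n=n_{k+1}$ and for $n=N_{k+1}$, the same three formulas give
\[
2\max_E\rho_n\leq4L\mu^d<L^{-2}(\lambda^d-\mu^d)^2\leq\rho_n(q)^2 .
\]

Along all the pieces of orbits involved, $h$ is evaluated only at interior
points of $K$. The strict inequalities (a)--(e) therefore persist for every
polynomial sufficiently close to $h$ on $K$, and Runge's theorem provides such
polynomials.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $f_0:=0$, $n_0:=0$, $\beta_0:=\frac12$ and $R_0:=1$. Then $f_0$ is
$0$-admissible: (a) and (d) are empty, the points in (b) are $3,5,7$, condition
(c) is clear, and (e) reads $\frac1{10}<\frac19$.

Given a $k$-admissible $f_k$, choose $\epsilon_k>0$, with
$\epsilon_k\leq\epsilon_{k-1}/2$ if $k\geq1$, such that every entire function
within $\epsilon_k$ of $f_k$ on $\overline D(0,R_k)$ is $k$-admissible.
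Lemma~\ref{lem:step} gives a $(k+1)$-admissible $f_{k+1}$ with
$|f_{k+1}-f_k|<\epsilon_k/2$ on $\overline D(0,R_k)$. As $R_k\to\infty$, the
sequence $(f_k)$ converges locally uniformly to an entire function $f$. On
$\overline D(0,R_k)$ we have
$|f-f_k|<\sum_{j\geq k}\epsilon_j/2\leq\epsilon_k$, so $f$ is $k$-admissible
for every $k$.
\end{proof}

\end{document}
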